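# Stochastic heat equation in weak disorder: uniform delocalization and absence of bi-infinite polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the directed polymer attached to the linear stochastic heat equation on $\mathbb R^d$, $d\ge3$. The noise is Gaussian and white in time, and its spatial correlation is nonnegative, Hölder continuous and of arbitrary range. We prove that, throughout the weak disorder phase, there is almost surely no bi-infinite polymer Gibbs measure. No direction is fixed in advance and no second moment condition is imposed. The proof rests on a polynomial bound for the probability that a polymer bridge visits a given set at its midpoint. This bound holds simultaneously for all endpoints at ballistic distance.

## 1 Introduction

Let $d\ge 3$ and $\beta>0$, and consider the equation

$$
\Big(\frac{\partial}{\partial t}-\frac12\Delta\Big)u(t,x)=\beta\,u(t,x)\,\dot M(t,x),\qquad t\in\mathbb R,\ x\in\mathbb R^d, \tag{1.1}
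$$

in the Itô sense. The noise $\dot M$ is centered and Gaussian with covariance $\delta_0(t-s)f(x-y)$. The function $f:\mathbb R^d\to[0,\infty)$ is nonnegative definite and satisfies

$$
f(0)-f(x)\le C|x|^{2\alpha}\qquad\text{for some }\alpha\in(0,1]. \tag{1.2}
$$

Let $G(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$. We write the fundamental solution of (1.1) as

$$
Z(s,x;t,y)=G(t-s,y-x)\,V(s,x;t,y),\qquad s<t.
$$

The factor $V$ has mean one and is defined in Section 2.1. The kernel $Z$ is the partition function of a Brownian directed polymer pinned at $(s,x)$ and $(t,y)$. We ask whether such a polymer can be extended to the whole time axis.

**Definition 1.1.** Fix a realization of the noise. A *bi-infinite polymer* is a probability measure $\Gamma$ on paths $\gamma\in(\mathbb R^d)^{\mathbb Z}$ with the following property. For all integers $m<n$, the conditional law of $(\gamma_i)_{m<i<n}$ given the other coordinates has density

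$$
\frac{1}{Z(m,\gamma_m;n,\gamma_n)}\prod_{i=m}^{n-1}Z(i,\gamma_i;i+1,\gamma_{i+1}). \tag{1.3}
$$

A Gibbs measure on continuous paths, observed at integer times, has this property. We do not require $\Gamma$ to depend measurably on the noise or to have an asymptotic direction.

The existence of such measures is the positive temperature form of Furstenberg's question on bigeodesics; see [2]. The expected answer is negative. In the plane, bigeodesics were excluded for exponential last passage percolation by Basu, Hoffman and Sly [4] and by Balázs, Busani and Seppäläinen [3]. For polymers on $\mathbb Z^2$, Janjigian and Rassoul-Agha [11] obtained nonexistence results in fixed directions. Busani and Seppäläinen [6] treated all directions at once for the inverse-gamma polymer. In higher dimensions, Alexander [1] excluded bigeodesics under unproved hypotheses on curvature and fluctuations.

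The usual explanation is a counting heuristic of Newman; see [2]. If paths of length $n$ wander a distance $n^\xi$, then about $n^{2d(1-\xi)}$ essentially different paths join two boxes of side $n$. Their midpoints are spread over a volume $n^d$. A given point should therefore be visited with probability at most $n^{d(1-2\xi)}$. This is small when $\xi>1/2$, but it says nothing about diffusive paths, for which $\xi=1/2$.

This paper settles the question in the diffusive, or weak disorder, phase of (1.1). To define that phase, set

$$
W_t:=\int_{\mathbb R^d}Z(0,0;t,y)\,dy .
$$

This is a positive martingale, and we denote its limit by $W_\infty$. *Weak disorder* means that

$$
\mathbb P(W_\infty>0)>0. \tag{1.4}
$$

Condition (1.4) holds for small $\beta$ whenever $\int f(z)|z|^{2-d}dz<\infty$; see [7, 16, 18] and Example A.1. For the lattice model, weak disorder implies diffusivity [8]. There it extends beyond the region where the martingale is bounded in $L^2$, and it includes the critical point [13]. Global solutions of given slope under weak noise were studied in [10, 15]. We know of no earlier unconditional result excluding bi-infinite polymers for (1.1) in these dimensions.

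Our first result concerns the midpoint of a long bridge, whose law is

$$
\pi_n^{x,y}(dz):=\frac{Z(-n,x;0,z)\,Z(0,z;n,y)}{Z(-n,x;n,y)}\,dz .
$$

We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$.

**Theorem 1.2.** *Assume (1.4). Then $\sup_t\|W_t\|_p<\infty$ for some $p>1$. For every such $p$, all $A,\epsilon>0$ and every bounded Borel set $Q\subset\mathbb R^d$, there is $C<\infty$ such that*

$$
\mathbb E\Big[\sup_{|x|,|y|\le An}\pi_n^{x,y}(Q)^p\Big]\le C\,n^{-\frac d2(p-1)+\epsilon}\qquad\text{for all integers }n\ge1. \tag{1.5}
$$

The supremum is inside the expectation, so the endpoints may be chosen after seeing the noise. This leads to our main result.

**Theorem 1.3.** *Assume (1.4). Then, almost surely, there is no bi-infinite polymer.*

**Remark 1.4.** Let $u$ and $v$ be positive measurable functions on $\mathbb Z\times\mathbb R^d$ that solve the forward and backward equations

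$$
u(t,y)=\int u(s,x)Z(s,x;t,y)\,dx,\qquad v(s,x)=\int Z(s,x;t,y)v(t,y)\,dy .
$$

Suppose that $\int u(0,z)v(0,z)\,dz$ is finite. After normalization, the densities $u(m,\gamma_m)\prod_i Z(i,\gamma_i;i+1,\gamma_{i+1})\,v(n,\gamma_n)$ are then consistent and define a bi-infinite polymer. Hence, in weak disorder, almost surely this integral is infinite for all such pairs.

**Remark 1.5.** For fixed endpoints one expects $\mathbb E[\pi_n^{x,y}(Q)^p]$ to be at most of order $n^{-dp/2}$, in line with the lattice local limit theorem of Junk and Lacoin [14]. About $n^{3d/2}$ pairs of unit cubes contribute to (1.5). A union bound would thus require $p>3$, which is more than $L^2$-boundedness.

Instead, we fold the bridge at its midpoint and reveal the noise in finitely many slabs, from the outside in. We follow the pointwise supremum of the polymer densities over a diffusive cell of endpoints. Its integral $K$ measures how many of these polymers are still different. Each slab replaces $K$ by roughly $K^{1/p}$, so any $p>1$ is enough.

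**Remark 1.6.** Put $V_t:=V(0,0;t,0)$. Weak disorder enters Sections 3 and 4 only through the condition

$$
\sup_{t\ge1}\,t^{-\eta}\|V_t\|_p<\infty \tag{$\mathrm H_{p,\eta}$}
$$

for some $p>1$ and a small $\eta>0$. This also covers the borderline decay $f(x)\asymp|x|^{-2}$ at small $\beta$; see Example A.2. We make no claim about general strong disorder. We also do not treat the nearest neighbor lattice model, which lacks the shear invariance used below.

Section 2 proves the moment bounds for $V$. Theorem 1.2 is proved in Section 3, and Theorem 1.3 in Section 4. The Appendix contains examples. Constants $c,C$ may change from line to line.

## 2 Moments of the fundamental solution

### 2.1 Preliminaries

Let $\mathcal H$ be a separable Hilbert space with vectors $e_x$ such that $\langle e_x,e_y\rangle=f(x-y)$. We realize $M$ as a two-sided cylindrical Wiener process on $\mathcal H$. Let $\mathcal F_t$ be generated by its increments on $[0,t]$. For a continuous path $\omega$, set

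$$
H_{s,t}(\omega):=\int_s^t\langle e_{\omega_r},dM_r\rangle,\qquad
\mathcal E_{s,t}(\omega):=\exp\Big(\beta H_{s,t}(\omega)-\tfrac12\beta^2f(0)(t-s)\Big).
$$

The variables $H_{s,t}(\omega)$ and $H_{s,t}(\omega')$ have covariance $\int_s^tf(\omega_r-\omega'_r)\,dr$.

Let $\mathbf E_0$ denote expectation for a Brownian motion $B$ started at the origin. Let $\mathbf E^{s,x;t,y}$ denote expectation for the Brownian bridge from $(s,x)$ to $(t,y)$. We take the Feynman–Kac formulas as definitions:

$$
V(s,x;t,y)=\mathbf E^{s,x;t,y}[\mathcal E_{s,t}(B)],\qquad W_t=\mathbf E_0[\mathcal E_{0,t}(B)].
$$

The fields $V(s,\cdot\,;t,\cdot)$ over intervals with disjoint interiors are independent, and their law is invariant under time shifts. Adding the same affine function $\ell$ to all paths leaves the covariance of $H$ unchanged. This gives the *shear invariance*

$$
\{V(s,x+\ell(s);t,y+\ell(t))\}_{s,t,x,y}\overset{\text{law}}{=}\{V(s,x;t,y)\}_{s,t,x,y}. \tag{2.1}
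$$

In particular, $V(s,\cdot\,;t,\cdot)$ is a stationary field on $\mathbb R^{2d}$ whose one-point law is that of $V_{t-s}$.

**Lemma 2.1.** *For integers $s<t$, the field $V(s,\cdot\,;t,\cdot)$ has a continuous and strictly positive version. The suprema of $V$ and of $1/V$ over a unit cube have moments of all orders. Almost surely, for all integers $s<r<t$ and all $x,y$,*

$$
Z(s,x;t,y)=\int Z(s,x;r,z)Z(r,z;t,y)\,dz. \tag{2.2}
$$

*Proof.* By Jensen's inequality, $V$ has all positive and negative moments at each point. Couple the bridges with endpoints $(x,y)$ and $(x',y')$ by an affine shift, and let $h=|x-x'|+|y-y'|$. By (1.2), the two values of $H_{s,t}$ differ by a Gaussian variable of variance at most $Ch^{2\alpha}$. The Minkowski and Hölder inequalities give

$$
\|V(s,x;t,y)-V(s,x';t,y')\|_q\le C_{q,t-s}\,h^\alpha\qquad\text{for all }q\ge1.
$$

The same bound follows for $1/V$. Kolmogorov's criterion proves the first two assertions.

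By stationarity and the Borel–Cantelli lemma, $V$ grows at most polynomially in $(x,y)$. Both sides of (2.2) are therefore continuous. They agree almost surely at each fixed point by the Markov property of $B$. ∎

### 2.2 The moment bounds

**Theorem 2.2.**

(1) *If (1.4) holds, then $\sup_t\|W_t\|_p<\infty$ for some $p>1$.*

(2) *If $p>1$ and $\sup_t\|W_t\|_p<\infty$, then $(\mathrm H_{p,\eta})$ holds for every $\eta>0$.*

(3) *For $p>1$ and $q>0$ there is a constant $c(p,q)$ with the following property. Under $(\mathrm H_{p,\eta})$ there is $C<\infty$ such that, for all integers $s<t$ and all unit cubes $I\subset\mathbb R^{2d}$,*

$$
\mathbb E\sup_{(x,y)\in I}V(s,x;t,y)\le C,\qquad
\mathbb E\sup_{(x,y)\in I}V(s,x;t,y)^{-q}\le C(t-s)^{c(p,q)\eta}. \tag{2.3}
$$

Part (1) is due to Junk [12] on the lattice; see [5] for the continuum. We include his short argument. A sharper lattice counterpart of part (2) follows from [14]. The comparison of martingales in our proof of part (2) is close in spirit to [17].

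### 2.3 Proof of Theorem 2.2

We begin with two lemmas. Let $\Phi$ be the standard normal distribution function. We use the following consequence of Ehrhard's inequality [9]. If $F:\mathbb R^N\to\mathbb R$ is convex and $g$ is a standard Gaussian vector, then

$$
\psi(s):=\Phi^{-1}\big(\mathbb P(F(g)\le s)\big)
$$

is concave. The idea of deducing lower tail bounds from this concavity is due to Paouris and Valettas [19].

**Lemma 2.3.** *For $p>1$ and $q>0$ there is $c(p,q)<\infty$ such that $\mathbb E[V_t^{-q}]\le(3\|V_t\|_p)^{c(p,q)}$ for all $t>0$.*

*Proof.* Expand the noise in an orthonormal basis of $L^2([0,t];\mathcal H)$, and let $g$ collect the first $N$ coordinates. Then $\mathbb E[V_t\mid g]$ is a mixture of exponentials of affine functions of $g$. So it equals $e^{F(g)}$ with $F$ convex, and

$$
\mathbb Ee^F=1,\qquad \|e^F\|_p\le\|V_t\|_p .
$$

By martingale convergence and Fatou's lemma, it suffices to bound $\mathbb Ee^{-qF}$ uniformly in $N$. We may assume that $F$ is not constant, so that $\psi<+\infty$.

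Set $L=\frac p{p-1}\log(3\|V_t\|_p)$, and note that $L\ge1$. Hölder's inequality gives

$$
\tfrac12\le\mathbb E\big[e^F;\,e^F>\tfrac12\big]\le\|V_t\|_p\,\mathbb P(F>-L)^{1-1/p}.
$$

Hence $\mathbb P(F>-L)\ge e^{-L}$. Markov's inequality gives $\mathbb P(F>8L)\le e^{-8L}$. We have $1-\Phi(x)\le e^{-x^2/2}$ for $x\ge0$, and $1-\Phi(x)\ge e^{-x^2}$ for $x\ge2$. Therefore

$$
\psi(-L)\le\sqrt{2L},\qquad \psi(8L)\ge2\sqrt{2L}.
$$

By concavity, $\psi(-10L-9Lr)\le-r\sqrt{2L}$ for all $r\ge0$. It follows that $\mathbb P(F\le-10L-9Lr)\le e^{-Lr^2}$, and so

$$
\mathbb Ee^{-qF}\le e^{10qL}\Big(1+9qL\int_0^\infty e^{9qLr-Lr^2}dr\Big)\le e^{C_qL}. \qquad ∎
$$

**Lemma 2.4.** *Let $\theta=1$ or $\theta<0$. There is $C<\infty$ such that, for all integers $n\ge3$,*

$$
\mathbb E\sup_{x,y\in[0,1]^d}V(0,x;n,y)^\theta\le C\,\mathbb E[V_{n-2}^\theta].
$$

*Proof.* Let $k_{x,y}$ be the density of $(B_1,B_{n-1})$ under the bridge from $(0,x)$ to $(n,y)$. By (2.2),

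$$
V(0,x;n,y)=\iint k_{x,y}(a,b)\,V(0,x;1,a)\,V(1,a;n-1,b)\,V(n-1,b;n,y)\,da\,db .
$$

The Gaussian density $k_{x,y}$ has its mean in $[0,1]^{2d}$, and its covariance has eigenvalues $1$ and $1-2/n$. Hence $\sup_{x,y}k_{x,y}$ and $\inf_{x,y}k_{x,y}$ have integrals in a fixed interval $[c,C]\subset(0,\infty)$.

If $\theta=1$, replace $k_{x,y}$ and the two outer factors by their suprema over $x,y$. If $\theta<0$, replace them by their infima, and apply Jensen's inequality to $r\mapsto r^\theta$ after normalizing the kernel. In both cases the three random factors are independent. Their laws do not depend on $(a,b)$, by (2.1). Lemma 2.1 bounds the moments of the outer two. ∎

*Proof of Theorem 2.2.* (1) For $s\le t$, the Markov property gives

$$
W_t=\mathbf E_0\big[\mathcal E_{0,s}(B)\,W_t^{s,B_s}\big]. \tag{2.4}
$$

Here $(W^{s,y}_{s+r})_{r\ge0}$ is a copy of $W$ that is independent of $\mathcal F_s$. Letting $t\to\infty$ and using Fatou's lemma, we get

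$$
\mathbb E[W_\infty\mid\mathcal F_s]\ge W_s\,\mathbb EW_\infty .
$$

So (1.4) implies that the continuous martingale $W$ is uniformly integrable. If $\tau_a$ is its hitting time of the level $a>1$, then

$$
a\,\mathbb P(\tau_a<\infty)=\mathbb E[W_\infty;\tau_a<\infty]\longrightarrow0\qquad\text{as }a\to\infty.
$$

Choose $a$ so that this quantity is at most $1/4$. Then choose $p>1$ with $a^{p-1}\le2$.

By (2.4) and Jensen's inequality,

$$
\mathbb E[W_t^p\mid\mathcal F_s]\le W_s^p\,\mathbb EW_{t-s}^p\le W_s^p\,\mathbb EW_t^p .
$$

The two outer expressions are continuous in $s$, so the bound also holds at $s=\tau_a\wedge t$. Hence

$$
\mathbb EW_t^p\le a^p+a^p\,\mathbb P(\tau_a<\infty)\,\mathbb EW_t^p\le a^p+\tfrac12\mathbb EW_t^p .
$$

Since $\mathbb EW_t^p$ is finite, it is at most $2a^p$.

(2) Fix $L>1$. Put $T=t-t/L$ and $\rho=G(t/L,B_T)/G(t,0)$, so that $0\le\rho\le L^{d/2}$. Consider the martingale

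$$
Y_s:=\mathbf E_0[\rho\,\mathcal E_{0,s}(B)],\qquad 0\le s\le T.
$$

We have $V_t=\mathbf E_0[\rho\,\mathcal E_{0,T}(B)V(T,B_T;t,0)]$. Conditioning on $\mathcal F_T$ and using Jensen's inequality and (2.1), we obtain

$$
\|V_t\|_p\le\|Y_T\|_p\,\|V_{t/L}\|_p. \tag{2.5}
$$

Let $B'$ be an independent copy of $B$. Since $f\ge0$,

$$
d\langle Y\rangle_s=\beta^2\,\mathbf E_0^{\otimes2}\big[\rho(B)\rho(B')\,\mathcal E_{0,s}(B)\mathcal E_{0,s}(B')\,f(B_s-B_s')\big]ds\le L^d\,d\langle W\rangle_s .
$$

The Burkholder–Davis–Gundy and Doob inequalities then give

$$
\|Y_T-Y_s\|_p\le C_pL^{d/2}\|W_\infty-W_s\|_p .
$$

On the other hand,

$$
Y_s=\mathbf E_0\Big[\frac{G(t-s,B_s)}{G(t,0)}\,\mathcal E_{0,s}(B)\Big]\le\Big(\frac t{t-s}\Big)^{d/2}W_s .
$$

Let $t\to\infty$ and then $s\to\infty$. Since $W_s\to W_\infty$ in $L^p$, we find that

$$
\limsup_{t\to\infty}\|Y_T\|_p\le\|W_\infty\|_p .
$$

The right side does not depend on $L$. Put $b=2\|W_\infty\|_p$. By (2.5), $\|V_t\|_p\le b\|V_{t/L}\|_p$ for all large $t$. By Jensen's inequality, $\|V_t\|_p$ is bounded on bounded intervals. Iteration gives $\|V_t\|_p\le C_L\,t^{\log b/\log L}$ for $t\ge1$, and $L$ is arbitrary.

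(3) By stationarity we may take $s=0$ and $I=[0,1]^{2d}$. For $t\le2$ use Lemma 2.1. For $t\ge3$ combine Lemmas 2.3 and 2.4 with $\mathbb EV_{t-2}=1$. ∎

## 3 Uniform delocalization: proof of Theorem 1.2

Fix $p>1$ and $\epsilon>0$. Choose $\delta\in(0,1/2)$ and an integer $k\ge3$ such that

$$
2p\delta+\frac{(2d+2)p}{p-1}\,\delta+4d\,p^{2-k}\le\epsilon. \tag{3.1}
$$

Next choose $q$, and then $\eta=\eta(d,p,\epsilon)>0$, such that

$$
q\delta/2\ge 2d+1+d(p+1),\qquad 2\eta\le\delta,\qquad c(p,q)\eta\le1. \tag{3.2}
$$

Constants in this section may depend on these parameters, but not on $n$. Put

$$
R:=n^{1/2+\delta},\qquad D_0:=[-R,R]^{2d}.
$$

We first treat endpoints in the single cell $D_0$.

**Lemma 3.1.** *Assume $(\mathrm H_{p,\eta})$, and let $D_k:=[-(k+1)R,(k+1)R]^d$. There is $C<\infty$ such that, for all large $n$ and all Borel sets $Q\subset\mathbb R^d$,*

$$
\mathbb E\Big[\sup_{(x,y)\in D_0}\pi_n^{x,y}(Q)^p\Big]\le C\,|Q\cap D_k|^p\,n^{-dp/2+\epsilon}+C\,n^{-d(p+1)} .
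$$

*Proof.* **Step 1: folding the bridge.** Choose integers $n=t_0>t_1>\dots>t_k=0$ whose gaps $l_j=t_{j-1}-t_j$ are all at least $n/(2k)$. For a path $\gamma$, put

$$
X_j=(\gamma_{-t_j},\gamma_{t_j})\quad\text{for }0\le j<k,\qquad X_k=\gamma_0 .
$$

Thus $X_j\in\mathbb R^{d_j}$, where $d_j=2d$ for $j<k$ and $d_k=d$.

Under a Brownian bridge, $(X_j)$ is a Markov chain with Gaussian transition densities $g_j(a,b)$. For $j<k$, the covariance of the $j$th step has eigenvalues $l_j$ and $l_jt_j/t_{j-1}$. For $j=k$, it is $l_k/2$ times the identity. All these numbers lie in $[cn,n]$. Each $\mathbb R^d$-component of the mean $m_j(a)$ is a convex combination of the two components of $a$. Hence

$$
g_j(a,b)\le Cn^{-d_j/2}e^{-|b-m_j(a)|^2/2n},\qquad |m_j(a)|_\infty\le|a|_\infty. \tag{3.3}
$$

Let $D_j=[-(j+1)R,(j+1)R]^{d_j}$. Then

$$
|D_j|\le Cn^{d_j/2+2d\delta}\le Cn^{2d},\qquad
\int_{D_j^c}\sup_{a\in D_{j-1}}g_j(a,b)\,db\le Ce^{-n^{2\delta}/4}. \tag{3.4}
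$$

For $a=(x,y)$ and $b=(x',y')$, define

$$
U_j(a,b):=V(-t_{j-1},x;-t_j,x')\,V(t_j,y';t_{j-1},y),
$$

with the convention $x'=y'=b$ when $j=k$. The fields $U_1,\dots,U_k$ are independent. By $(\mathrm H_{p,\eta})$, (2.3) and (3.2),

$$
\mathbb EU_j(a,b)=1,\qquad \mathbb E[U_j(a,b)^p]\le Cn^{p\delta},\qquad \mathbb E\sup_{a\in D_0}U_1(a,b)\le Cn^{2d}. \tag{3.5}
$$

Let $P^a$ be the polymer measure (1.3) on $[-n,n]$ with endpoints $X_0=a$. By (2.2), the density of $(X_1,\dots,X_k)$ under $P^a$ is proportional to

$$
\prod_{j=1}^kg_j(a_{j-1},a_j)\,U_j(a_{j-1},a_j),\qquad a_0=a. \tag{3.6}
$$

**Step 2: a lower bound for the normalizations.** Let $\Omega_j$ be the event that $U_i\ge n^{-\delta}$ on $D_{i-1}\times D_i$ for every $i\le j$. If $\Omega_k$ fails, then one of $2k$ fields $V$ drops below $n^{-\delta/2}$ in one of at most $Cn^{2d}$ unit cubes. By (2.3) and (3.2),

$$
\mathbb P(\Omega_k^c)\le Cn^{2d-q\delta/2+1}\le Cn^{-d(p+1)}. \tag{3.7}
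$$

For $a\in D_0$, let $\mu_0^a$ be the Dirac mass at $a$. Define probability densities recursively by

$$
\mu_j^a(b):=\frac{\mathbf 1_{D_j}(b)}{N_j^a}\int\mu_{j-1}^a(da')\,g_j(a',b)\,U_j(a',b),\qquad 1\le j\le k,
$$

where $N_j^a$ is the normalizing constant. Let $S=\{X_j\in D_j\text{ for all }j\}$. Then $\mu_k^a$ is the density of $\gamma_0$ under $P^a(\,\cdot\mid S)$, and the integral of (3.6) over $S$ equals $\prod_jN_j^a$.

For large $n$, (3.4) shows that $g_j(a',\cdot)$ gives mass at least $1/2$ to $D_j$ whenever $a'\in D_{j-1}$. So on $\Omega_j$, for all $a\in D_0$,

$$
N_j^a\ge\tfrac12n^{-\delta},\qquad
\mu_j^a(b)\le Cn^{\delta-d_j/2}\int\mu_{j-1}^a(da')\,U_j(a',b). \tag{3.8}
$$

**Step 3: contraction of the envelope.** Define

$$
\bar\mu_j(b):=\sup_{a\in D_0}\mu_j^a(b),\qquad K_j:=\mathbb E\Big[\mathbf 1_{\Omega_j}\int\bar\mu_j(b)\,db\Big].
$$

The supremum is measurable because $\mu_j^a(b)$ is continuous in $a$. From (3.4), (3.5) and (3.8) we get the crude bound $K_1\le Cn^{4d}$.

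Now let $j\ge2$. Apply Jensen's inequality in (3.8) to the probability measure $\mu_{j-1}^a$, and only then take the supremum over $a$. On $\Omega_j$ this gives

$$
\bar\mu_j(b)^p\le Cn^{p(\delta-d_j/2)}\int\bar\mu_{j-1}(a')\,U_j(a',b)^p\,da' .
$$

We have $\Omega_j\subset\Omega_{j-1}$. Both $\Omega_{j-1}$ and $\bar\mu_{j-1}$ are determined by $U_1,\dots,U_{j-1}$, so they are jointly independent of $U_j$. By (3.5),

$$
\mathbb E\big[\mathbf 1_{\Omega_j}\bar\mu_j(b)^p\big]\le Cn^{p(2\delta-d_j/2)}K_{j-1}. \tag{3.9}
$$

Take $p$th roots and integrate over $b\in D_j$. By (3.4),

$$
K_j\le Cn^{(2d+2)\delta}\,K_{j-1}^{1/p}.
$$

After $k-2$ iterations,

$$
K_{k-1}\le Cn^{(2d+2)\delta p/(p-1)+4dp^{2-k}} .
$$

Insert this in (3.9) with $j=k$. By (3.1),

$$
\mathbb E\big[\mathbf 1_{\Omega_k}\bar\mu_k(z)^p\big]\le Cn^{-dp/2+\epsilon}\qquad\text{for all }z\in D_k. \tag{3.10}
$$

**Step 4: removing the restriction to $S$.** Let $\Theta=\sup_{a\in D_0}P^a(S^c)$. By (3.6) and (3.8), on $\Omega_k$,

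$$
\Theta\le(2n^\delta)^k\int_{S^c}\ \sup_{a\in D_0}g_1(a,a_1)\,\sup_{a\in D_0}U_1(a,a_1)\prod_{j=2}^k(g_jU_j)(a_{j-1},a_j)\,da_1\cdots da_k .
$$

Take the expectation of the right side, using independence and (3.5). Split the remaining integral according to the first $j$ for which $a_j\notin D_j$. By (3.3) and (3.4),

$$
\mathbb E[\mathbf 1_{\Omega_k}\Theta]\le Cn^{k\delta+4d}e^{-n^{2\delta}/4}. \tag{3.11}
$$

Finally,

$$
\sup_{(x,y)\in D_0}\pi_n^{x,y}(Q)\le\mathbf 1_{\Omega_k}\int_{Q\cap D_k}\bar\mu_k(z)\,dz+\mathbf 1_{\Omega_k}\Theta+\mathbf 1_{\Omega_k^c}.
$$

Minkowski's inequality and (3.10) bound the $p$th moment of the first term. Since $\Theta\le1$, the other two are bounded by (3.11) and (3.7). ∎

**Proposition 3.2.** *If $(\mathrm H_{p,\eta})$ holds with $\eta=\eta(d,p,\epsilon)$, then (1.5) holds for all $A>0$ and all bounded Borel sets $Q$.*

*Proof.* We may take $n$ large. Cover $\{|x|,|y|\le An\}$ by cells $(x_0,y_0)+D_0$ with $x_0,y_0\in R\mathbb Z^d$. Each of $x_0$ and $y_0$ takes at most $C(n/R)^d\le Cn^{d/2}$ values.

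By (2.1), the supremum of $\pi_n^{x,y}(Q)$ over such a cell has the same law as

$$
\sup_{(x,y)\in D_0}\pi_n^{x,y}\Big(Q-\frac{x_0+y_0}2\Big).
$$

For each $x_0$, the shifted set meets $D_k$ for only boundedly many $y_0$. The first term in Lemma 3.1 therefore occurs for at most $Cn^{d/2}$ cells. The second occurs for at most $Cn^d$ cells. Summing over the cells, the left side of (1.5) is at most

$$
Cn^{d/2-dp/2+\epsilon}+Cn^{-dp}. \qquad ∎
$$

*Proof of Theorem 1.2.* The first assertion is Theorem 2.2(1). For any such $p$, Theorem 2.2(2) gives $(\mathrm H_{p,\eta})$ for every $\eta>0$. Hence Proposition 3.2 applies for every $\epsilon>0$. ∎

## 4 Absence of bi-infinite polymers: proof of Theorem 1.3

The estimate (1.5) covers endpoints at distance of order $n$. We first show that a bi-infinite polymer cannot escape faster.

**Lemma 4.1.** *Assume $(\mathrm H_{p,\eta})$ for some $p>1$ and $\eta>0$. Almost surely, every bi-infinite polymer $\Gamma$ satisfies*

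$$
\sup_{m\ge0}\,2^{-m}\big(|\gamma_{2^m}|+|\gamma_{-2^m}|\big)<\infty\qquad\Gamma\text{-a.s.}
$$

*Proof.* Use (2.3) with $q=1$. Sum the suprema of $V+V^{-1}$ over all integers $s<t$ and all unit cubes with corner $(i,j)\in\mathbb Z^{2d}$, with weights $(|s|+|t|+|i|+|j|)^{-N}$. If $N$ is large, the sum has finite expectation. So almost surely there is $\Lambda<\infty$ such that

$$
V(s,x;t,y)^{\pm1}\le\Lambda\,(|s|+|t|+|x|+|y|)^N \tag{4.1}
$$

for all integers $s<t$ and all $x,y$. Fix such a realization of the noise, and let $\Gamma$ be any bi-infinite polymer.

Let $n=2^m$, and put

$$
\sigma=n+|\gamma_0|+|\gamma_{2n}|,\qquad \zeta=\gamma_n-\tfrac12(\gamma_0+\gamma_{2n}).
$$

By (1.3), (2.2) and (4.1), the conditional density of $\zeta$ given $(\gamma_0,\gamma_{2n})$ is at most

$$
C\Lambda^3(\sigma+|\zeta|)^{3N}G(n/2,\zeta).
$$

Since $\sigma\ge n$, we have $\sigma^2n^{-3/2}\ge\sqrt\sigma\ge\sqrt n$. The Cauchy–Schwarz inequality and a Gaussian tail bound give

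$$
\Gamma\big(|\zeta|>\sigma n^{-1/4}\,\big|\,\gamma_0,\gamma_{2n}\big)\le C\Lambda^3\sigma^{3N}e^{-c\sigma^2n^{-3/2}}\le C\Lambda^3e^{-c\sqrt n/2}.
$$

By the Borel–Cantelli lemma under $\Gamma$, we have $|\zeta|\le\sigma n^{-1/4}$ for all large $m$.

Set $s_m=1+2^{-m}|\gamma_{2^m}-\gamma_0|$. Once $n\ge2|\gamma_0|$, we have $\sigma\le2n\,s_{m+1}$. Moreover $\gamma_{2n}-\gamma_0=2(\gamma_n-\gamma_0)-2\zeta$. Hence, for all large $m$,

$$
s_{m+1}\le s_m+|\zeta|/n\le s_m+2^{1-m/4}s_{m+1}.
$$

Since $\sum_m2^{-m/4}<\infty$, the sequence $(s_m)$ is bounded. The same argument applies to negative times. ∎

**Proposition 4.2.** *Let $p>1$ and $\eta_0(d,p):=\eta\big(d,p,d(p-1)/4\big)$. If $(\mathrm H_{p,\eta_0})$ holds, then almost surely there is no bi-infinite polymer.*

*Proof.* Let $Q_r=[-r,r]^d$. By Proposition 3.2, the expectations in (1.5) are summable along $n=2^m$. Hence, almost surely, for all positive integers $A$ and $r$,

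$$
\sup_{|x|,|y|\le A2^m}\pi_{2^m}^{x,y}(Q_r)\longrightarrow0\qquad\text{as }m\to\infty. \tag{4.2}
$$

Fix a realization for which (4.2) and the conclusion of Lemma 4.1 hold. Suppose that $\Gamma$ is a bi-infinite polymer, and let $J$ be the supremum in Lemma 4.1. By (1.3) and (2.2), for $n=2^m$,

$$
\Gamma(\gamma_0\in Q_r)=\int\pi_n^{\gamma_{-n},\gamma_n}(Q_r)\,\Gamma(d\gamma)\le\Gamma(J>A)+\sup_{|x|,|y|\le An}\pi_n^{x,y}(Q_r).
$$

Let $m\to\infty$ and then $A\to\infty$. We obtain $\Gamma(\gamma_0\in Q_r)=0$ for every $r$, which is impossible for a probability measure. ∎

*Proof of Theorem 1.3.* By parts (1) and (2) of Theorem 2.2, weak disorder implies the hypothesis of Proposition 4.2. ∎

## A Appendix: Examples

**Example A.1** (Finite Green potential). Suppose that $\int f(z)|z|^{2-d}dz<\infty$. Chen and Kim [7, proof of Theorem 1.3] show that, for small $\beta$, the solution of (1.1) with $u(0,\cdot)=1$ has a second moment that is bounded in time. Since $u(t,0)$ has the law of $W_t$, weak disorder holds for these $\beta$. This covers:

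- smooth correlations with compact support;
- $f(x)=e^{-|x|^a}$ with $0<a\le2$;
- $f(x)=(1+|x|^2)^{-\theta/2}$ with $\theta>2$.

The second moment serves only to show that the phase is not empty. Theorems 1.2 and 1.3 apply at every $\beta$ for which (1.4) holds, including the critical value if (1.4) holds there.

**Example A.2** (Inverse square tails). Suppose that $f(x)\le C_0/(1+|x|^2)$. This includes the borderline decay between the two regimes of [16]. Put $I_t=\int_0^t(1+|B_s|^2)^{-1}ds$. On its first half, a Brownian bridge from $0$ to $0$ has density at most $2^{d/2}$ with respect to Brownian motion. The Cauchy–Schwarz inequality and time reversal therefore give

$$
\mathbb EV_t^2=\mathbf E^{0,0;t,0}\exp\Big(\beta^2\int_0^tf(\sqrt2B_s)\,ds\Big)\le2^{d/2}\,\mathbf E_0\,e^{2C_0\beta^2I_t}.
$$

Let $\eta=\min\{1/4,\eta_0(d,2)\}$ and $h(x)=(1+|x|^2)^{-\eta}$. Since $d\ge3$,

$$
\tfrac12\Delta h\le-\frac{\eta(d-2-2\eta)}{1+|x|^2}\,h\le-\frac{\eta}{2(1+|x|^2)}\,h .
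$$

Thus $e^{\eta I_t/2}h(B_t)$ is a supermartingale. By the Cauchy–Schwarz and Jensen inequalities,

$$
\mathbf E_0\,e^{\eta I_t/4}\le\big(\mathbf E_0\,h(B_t)^{-1}\big)^{1/2}\le(1+dt)^{\eta/2}.
$$

So $(\mathrm H_{2,\eta})$ holds when $8C_0\beta^2\le\eta$. By Proposition 4.2, there is then almost surely no bi-infinite polymer, whether or not (1.4) holds.

## References

1. K. S. Alexander. Geodesics, bigeodesics, and coalescence in first passage percolation in general dimension. *Electron. J. Probab.* 28, 2023.
2. A. Auffinger, M. Damron and J. Hanson. *50 Years of First-Passage Percolation.* American Mathematical Society, 2017.
3. M. Balázs, O. Busani and T. Seppäläinen. Non-existence of bi-infinite geodesics in the exponential corner growth model. *Forum Math. Sigma* 8, 2020.
4. R. Basu, C. Hoffman and A. Sly. Nonexistence of bigeodesics in planar exponential last passage percolation. *Comm. Math. Phys.* 389, 2022.
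5. R. Bazaes, I. Lammers and C. Mukherjee. Subcritical Gaussian multiplicative chaos in the Wiener space: construction, moments and volume decay. *Probab. Theory Related Fields*, 2024.
6. O. Busani and T. Seppäläinen. Non-existence of bi-infinite polymers. *Electron. J. Probab.* 27, 2022.
7. L. Chen and K. Kim. Nonlinear stochastic heat equation driven by spatially colored noise: moments and intermittency. arXiv preprint, 2015.
8. F. Comets and N. Yoshida. Directed polymers in random environment are diffusive at weak disorder. *Ann. Probab.* 34, 2006.
9. A. Ehrhard. Symétrisation dans l'espace de Gauss. *Math. Scand.* 53, 1983.
10. T. Hurth, K. Khanin and B. Navarro Lameda. On global solutions to the semidiscrete stochastic heat equation. arXiv:2605.23222, 2026.
11. C. Janjigian and F. Rassoul-Agha. Busemann functions and Gibbs measures in directed polymer models on $\mathbb Z^2$. *Ann. Probab.* 48, 2020.
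12. S. Junk. New characterization of the weak disorder phase of directed polymers in bounded random environments. *Comm. Math. Phys.* 389, 2022.
13. S. Junk and H. Lacoin. Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562, 2024.
14. S. Junk and H. Lacoin. Local limit theorem for directed polymers in a random environment in the full weak disorder regime. arXiv:2611.02998, 2026.
15. Y. Kifer. The Burgers equation with a random force and a general model for directed polymers in random environments. *Probab. Theory Related Fields* 108, 1997.
16. H. Lacoin. Influence of spatial correlation for directed polymers. *Ann. Probab.* 39, 2011.
17. H. Lacoin. A short proof of diffusivity for the directed polymers in the weak disorder phase. *Electron. Commun. Probab.*, 2025.
18. C. Mukherjee, A. Shamov and O. Zeitouni. Weak and strong disorder for the stochastic heat equation and continuous directed polymers in $d\ge3$. *Electron. Commun. Probab.* 21, 2016.
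19. G. Paouris and P. Valettas. A Gaussian small deviation inequality for convex functions. *Ann. Probab.* 46, 2018.
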